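\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Counterexamples to the Oberly--Sumner conjecture
on local connectivity and Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oberly and Sumner [J.~Graph Theory 3 (1979) 351--356] conjectured that
every connected, locally $k$-connected, $K_{1,k+2}$-free graph of order
at least three is Hamiltonian, and they proved the case $k=1$.
We disprove the conjecture for every $k \ge 5$, by an explicit graph of
order $12k^{2}+18k+7$.
For each such $k$, we also construct arbitrarily large graphs which
satisfy the hypothesis and whose longest paths have $O(n^{\beta})$
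vertices, where $n$ is the order and $\beta=\beta(k)<1$.
Moreover, deciding whether a graph satisfying the hypothesis is
Hamiltonian is NP-complete.
\end{abstract}

\section{Introduction}

\subsection{Local conditions on connectivity and independence}

All graphs in this paper are finite and simple.
For a graph $G$, we write $\alpha(G)$ for the independence number,
$\kappa(G)$ for the connectivity, and $G[S]$ for the subgraph induced by
a set $S$ of vertices.
The neighborhood of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$.
We call $G$ \textit{locally $k$-connected} if $G[N(v)]$ is $k$-connected
for every vertex $v$.
We call $G$ \textit{$K_{1,d}$-free} if it has no induced star with $d$
leaves, that is, if $\alpha(G[N(v)])\le d-1$ for every vertex $v$.

Two classical theorems obtain a Hamiltonian cycle by comparing
connectivity with independence.
The first makes the comparison in the whole graph, and the second makes
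it around each vertex.

\begin{thm}\label{known}
A connected graph $G$ with at least three vertices is Hamiltonian in each
of the following cases.
\begin{enumerate}[{\upshape (i)}]
\item {\upshape (Chv\'atal and Erd\H{o}s \cite{CE})}
$\alpha(G)\le\kappa(G)$.
\item {\upshape (Oberly and Sumner \cite{OS})}
$G$ is locally $1$-connected and $K_{1,3}$-free.
\end{enumerate}
\end{thm}

In 1979, Oberly and Sumner proposed that a larger star can be
compensated for by a higher local connectivity.

\begin{conj}[Oberly and Sumner \cite{OS}]\label{OSconj}
For every $k\ge1$, each connected, locally $k$-connected,
$K_{1,k+2}$-free graph of order at least three is Hamiltonian.
\end{conj}

Let $\mathcal{G}_k$ be the class of graphs satisfying this hypothesis.
If $G\in\mathcal{G}_k$, then
\begin{equation}\label{localCE}
\alpha(G[N[v]])\le k+1\le\kappa(G[N[v]])
\quad\text{for every } v\in V(G),
\end{equation}
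so the conjecture is a local form of Theorem \ref{known} (i).
Graphs in $\mathcal{G}_k$ are $(k+1)$-connected by a theorem of
Chartrand and Pippert \cite{CP}.
They are $1$-tough and have a $2$-factor by a theorem of Chen, Saito and
Shan \cite{CSS}.
Further supporting results can be found in \cite{ADFOW}.
To our knowledge, no case $k\ge2$ of Conjecture \ref{OSconj} has been
decided before.

Our main result is that the conjecture is false.

\begin{thm}\label{main}
For every integer $k\ge5$, there is a connected, locally $k$-connected,
$K_{1,k+2}$-free graph of order $12k^{2}+18k+7$ which is not Hamiltonian.
\end{thm}

The same construction shows that the hypothesis does not even guarantee a
path through a positive proportion of the vertices, and that the
exceptions to the conjecture are hard to recognize.

\begin{thm}\label{strong}
Fix an integer $k\ge5$.
\begin{enumerate}[{\upshape (i)}]
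\item There are a constant $\beta<1$ and infinitely many graphs in
$\mathcal{G}_k$ in which every path has $O(n^{\beta})$ vertices, where
$n$ is the order of the graph.
\item It is NP-complete to decide whether a graph in $\mathcal{G}_k$ is
Hamiltonian.
\end{enumerate}
\end{thm}

\subsection{Sharpness of Theorems \ref{main} and \ref{strong}}

The bound in Theorem \ref{strong} (i) is best possible apart from the
value of $\beta$.
Indeed, Jackson and Wormald \cite{JW} proved that for each $d$ there is a
constant $\gamma>0$ such that every $3$-connected $K_{1,d}$-free graph of
order $n$ has a cycle of length $\Omega(n^{\gamma})$.

By Theorem \ref{known} (ii), neither of our theorems extends to $k=1$.
We do not decide the three remaining cases $k\in\{2,3,4\}$.
Our graphs contain induced copies of $K_{1,k+1}$, so we also leave open
the weaker statement in which $K_{1,k+2}$ is replaced by $K_{1,k+1}$.

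\subsection{Relation of Theorem \ref{main} to other results}

Saito \cite{Saito} proposed a stronger form of Conjecture \ref{OSconj},
in which the middle term of (\ref{localCE}) is omitted.
Our graphs violate that form as well.
If local $k$-connectivity is weakened to $(k+1)$-connectivity, then the
non-Hamiltonian regular graphs of Meredith \cite{Meredith} are
counterexamples.
They are built from nearly balanced bipartite graphs, as ours are, but
their neighborhoods contain no edges.

Our construction can be compared with the work of Chiba, Furuya, Ozeki, Tsugaki and
Yamashita \cite{CFOTY} on degree sums, connectivity and independence
number.
Extending a notion of Ainouche \cite{Ainouche}, they call a vertex
\textit{insertible} into a cycle not only when it is adjacent to two
consecutive vertices, but also when it has at least $\alpha(G)$ neighbors
on the cycle.
In a graph of $\mathcal{G}_k$, all degrees are at least $k+1$, and all
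neighborhoods have independence number at most $k+1$.
One may therefore hope that their criterion holds with $k+1$ in place of
$\alpha(G)$.

Our graphs, however, contain a configuration
which blocks insertion without creating a large induced star.
In the extremal graph of \cite[Section 1.2]{CFOTY}, insertion is blocked
by an independent set $T$ and a set $P$ of the same size which contains
a minimum cut and all neighbors of $T$.
A cycle through $T$ exhausts $P$ and cannot reach any other vertex.
In $\mathcal{G}_k$, some edges must escape from such a pair.

\begin{prop}\label{leak}
Let $G\in\mathcal{G}_k$, let $T$ be a nonempty independent set, and let
$P\subseteq V(G)\sm T$ satisfy $|P|\le|T|$.
If some vertex outside $T\cup P$ has no neighbor in $T$, then at least
$(k+1)/2$ edges join $T$ to vertices outside $P$.
\end{prop}

\begin{proof}
Let $a$ be the number of these edges, and let $A$ be the set of their
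ends outside $T$.
Let $O=V(G)\sm(T\cup P\cup A)$, and let $X$ be the set of vertices of $P$
with a neighbor in $O$.
Since $G$ is $K_{1,k+2}$-free, a vertex of $P$ has at most $k+1$
neighbors in $T$, and a vertex of $X$ has at most $k$.
Hence $(k+1)|T|\le(k+1)|P|-|X|+a$, which gives $|X|\le a$.
The set $A\cup X$ separates $T$ from $O$, so $k+1\le|A|+|X|\le2a$.
\end{proof}

In Section \ref{lemmas}, we construct locally $k$-connected pairs of this
kind with few escaping edges, and call them \textit{teeth}.
A Hamiltonian cycle has to use an escaping edge of every tooth.
We join three teeth into a \textit{comb}, which by parity the cycle must
leave through at least four edges.
This parity argument, and the terminology, come from the comb
inequalities for Hamiltonian cycles, which go back to Chv\'atal
\cite{Chvatal}.

The gain is as follows.
Two vertices of degree $k+1$ also require four edges, and they use up
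$2k+2$ leaves of induced stars centered at their neighbors.
A comb uses up only $2k+1$.
In Section \ref{proofmain}, we combine the savings of $k+1$ combs to make
room for one more vertex of degree $k+1$, and this vertex cannot be
inserted.

\section{Notation and lemmas}\label{lemmas}

From now on, $k\ge5$ is fixed and
$$r=k+1.$$
An \textit{$r$-clique} is a set of $r$ pairwise adjacent vertices.
To \textit{place a marker} on an $r$-clique $L$ is to add a new vertex,
called a \textit{marker}, whose neighborhood is $L$.
Several markers may be placed on the same clique, and $L$ will never
contain a marker.
Thus the markers form an independent set.
The \textit{skeleton} of a graph is obtained by deleting all its markers.
To \textit{insert} a marker $t$ into an edge $uv$ of a path or a cycle,
where $u,v\in N(t)$, is to replace $uv$ by the path $utv$.

A family of cliques \textit{covers} an edge if one of its members
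contains both ends of the edge.
The \textit{load} of a vertex is the number of members containing it.

\begin{lem}\label{cover}
If a family of cliques covers all edges of $G$ and every vertex has load
at most $r$, then $G$ is $K_{1,k+2}$-free.
\end{lem}

\begin{proof}
Every neighborhood is a union of at most $k+1$ cliques.
\end{proof}

\begin{lem}\label{glue}
Let $G_1$ and $G_2$ be locally $k$-connected graphs such that
$V(G_1)\cap V(G_2)$ is an $r$-clique in both.
Then $G_1\cup G_2$ is locally $k$-connected.
In particular, placing a marker preserves local $k$-connectivity.
\end{lem}

\begin{proof}
The neighborhood of a vertex in $V(G_1)\cap V(G_2)$ induces the union of
two $k$-connected graphs with $k$ common vertices, which is
$k$-connected.
The graphs induced by the other neighborhoods do not change.
For the last statement, take $G_2=K_{k+2}$.
\end{proof}

We now define a tooth.
Let $a$ and $b$ be integers such that
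\begin{equation}\label{ab}
a+b=r\quad\text{and}\quad 2\le b\le a.
\end{equation}
Since $r\ge6$, we have $a\ge3$.
Take disjoint sets
\begin{align*}
A&=\{s_1,\ldots,s_a\}, & X&=\{x_1,\ldots,x_b\},\\
Y&=\{y_1,\ldots,y_a\}, & Z&=\{z_1,\ldots,z_a\},
\end{align*}
and let $P=X\cup Y\cup Z$.
Make $P$ and $A\cup X$ cliques, and join $s_i$ to $y_j$ whenever
$i\ne j$.
Then place markers $p_i$, $q_i$ and $t_i$ with the following
neighborhoods, where the indices of $Y$ are read modulo $a$:
\begin{align*}
N(p_i)&=\{s_i\}\cup X\cup(Y\sm\{y_i\}) && (1\le i\le a),\\
N(q_i)&=(X\sm\{x_i\})\cup\{y_i\}\cup Z && (1\le i\le b),\\
N(t_i)&=\{y_i,y_{i+1},\ldots,y_{i+b-1}\}\cup Z && (1\le i\le a).
\end{align*}
Each of these sets is an $r$-clique.
We call the resulting graph a \textit{tooth on $(A,X)$}, and we call
$s_a$ its \textit{entry}.
If $T$ is the set of its markers, then
\begin{equation}\label{balance}
|T|=2a+b=|P|.
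\end{equation}

\begin{lem}\label{tooth}
A tooth on $(A,X)$ has the following properties.
\begin{enumerate}[{\upshape (i)}]
\item Its skeleton is locally $k$-connected.
\item The cliques $N[t]$ with $t\in T$ cover all edges except those with
both ends in $A$.
The load is $1$ on $A$, it is $r-1$ on $X$, and it is at most $r$
elsewhere.
\item Suppose that the tooth lies in a graph in which its markers have no
further neighbors.
Then every cycle containing $T$ and a vertex outside the tooth has an
edge between $T$ and $A$.
\item There is a path from the entry $s_a$ to a vertex of $X$ whose
vertex set is $\{s_a\}\cup P\cup T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The graph induced by $A\cup X\cup Y$ is a complete graph of order
$r+a$ minus a matching.
Each neighborhood in it induces a complete graph minus a matching, and
has order at least $r+a-2\ge k+2$.
After deleting fewer than $k$ vertices from such a neighborhood, at least
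three vertices remain, and they induce a connected graph.
Hence the graph on $A\cup X\cup Y$ is locally $k$-connected.
The complete graph on $P$ is also locally $k$-connected, and the two
graphs meet in the $r$-clique $X\cup Y$.
Thus Lemma \ref{glue} applies.

(ii) Since $a\ge3$, the cliques $N[p_i]$ cover all edges within
$A\cup X\cup Y$ other than those within $A$.
Since $b\ge2$, the cliques $N[q_i]$ cover the edges between $X$ and $Z$.
The cliques $N[t_i]$ cover the edges between $Y$ and $Z$ and the edges
within $Z$.
An edge incident with a marker $t$ is covered by $N[t]$.
Markers and vertices of $A$ have load $1$.
The load is $a+(b-1)=r-1$ on $X$, at most $(a-1)+1+b=r$ on $Y$, and
$b+a=r$ on $Z$.

(iii) Otherwise the cycle has $2|T|$ edges between $T$ and $P$.
By (\ref{balance}), these include both edges of the cycle at each vertex
of $T\cup P$.
Then the cycle does not leave $T\cup P$, a contradiction.

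(iv) Consider the path
$$s_a\,y_1\cdots y_a\,z_1\cdots z_a\,x_1\cdots x_b .$$
Insert $p_a$ into $s_ay_1$, insert $t_a$ into $y_az_1$, and insert $q_2$
into $z_ax_1$.
Into $y_jy_{j+1}$, insert $t_j$ if $1\le j\le b-1$, and insert $p_{j-1}$
if $b\le j\le a-1$.
There remain $a-1-(a-b)=b-1$ markers $p_i$.
They are adjacent to all of $X$, so we insert one into each of the $b-1$
edges $x_jx_{j+1}$.
There also remain $b-1$ markers $q_i$ and $a-b$ markers $t_i$.
They are adjacent to all of $Z$, so we insert one into each of the $a-1$
edges $z_jz_{j+1}$.
\end{proof}

We next define a comb.
Let $R$ be a set of $r$ vertices, and let $w\in R$.
Partition $R\sm\{w\}$ into sets $B_1,B_2,B_3$ whose sizes differ by at
most one, with $B_1$ largest.
For $i\in\{1,2,3\}$, let
$$A_i=R\sm(B_i\cup\{w\}),$$
and let $X_i$ be a set of $|B_i|+1$ new vertices.
Let $J$ be obtained from the complete graph on
$R\cup X_1\cup X_2\cup X_3$ by deleting all edges between $B_i$ and $X_i$
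for each $i$.
Then $R$ and the three sets $A_i\cup X_i$ are $r$-cliques of $J$, and
$$K=X_1\cup X_2\cup X_3\cup\{w\}$$
is also a clique.
Since $k\ge5$, we have $2\lceil k/3\rceil+1\le k$, and hence
$$2\le|X_i|=|B_i|+1\le k-|B_i|=|A_i|.$$
Thus (\ref{ab}) holds for $a=|A_i|$ and $b=|X_i|$.
For each $i$, add to $J$ a tooth on $(A_i,X_i)$, all of whose other
vertices are new.
We call the resulting graph a \textit{comb on $(R,w)$}.
Its vertices outside $R$ are its \textit{inner vertices}.

\begin{lem}\label{comb}
A comb on $(R,w)$ has $10k+6$ inner vertices, and it has the following
properties.
\begin{enumerate}[{\upshape (i)}]
\item Its skeleton is locally $k$-connected.
\item There is a family of cliques covering all edges except those with
both ends in $R$, for which the load is $1$ at $w$, is $2$ on
$R\sm\{w\}$, and is at most $r$ on the inner vertices.
\item Suppose that the comb lies in a graph in which its inner vertices
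have no further neighbors.
Then every cycle containing all markers of the comb has at least four
edges between the inner vertices and $R$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sum_i|A_i|=2k$ and $\sum_i|X_i|=k+3$.
By (\ref{balance}), the number of inner vertices is
$2(4k+k+3)=10k+6$.

(i) By Lemmas \ref{glue} and \ref{tooth} (i), it suffices to show that
$J$ is locally $k$-connected.
Let $v\in V(J)$.
Since $J$ has order $2k+4$, we have
$|N_J(v)|\ge2k+3-(\lceil k/3\rceil+1)\ge k+1$.
Suppose that $S\subseteq N_J(v)$ and that $N_J(v)\sm S$ induces a
disconnected graph.
We show that $|S|\ge k$.

The complement of a disconnected graph is connected, and the components
of the complement of $J$ are $\{w\}$ and the three sets $B_i\cup X_i$.
Hence, for some $i$, the set $N_J(v)\sm S$ lies in $B_i\cup X_i$ and
meets both $B_i$ and $X_i$.
In particular, $v\notin B_i\cup X_i$.
Write $\{1,2,3\}=\{i,j,l\}$ with $v\notin B_l\cup X_l$.
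Then $S$ contains $B_l\cup X_l$.
It also contains all neighbors of $v$ in $B_j\cup X_j\cup\{w\}$, and
there are at least $|B_j|$ of them.
Therefore
$$|S|\ge2|B_l|+1+|B_j|\ge|B_l|+|B_i|+|B_j|=k.$$

(ii) Take the clique $K$ together with the cliques given by Lemma
\ref{tooth} (ii) for the three teeth.
An edge of $J$ which lies neither in $R$ nor in $K$ joins $A_i$ to $X_i$
for some $i$, and so it is covered in the $i$th tooth.
Since $A_i\subseteq R$, all required edges are covered.
The vertex $w$ lies in $K$ and in no tooth.
Each other vertex of $R$ lies in exactly two of the sets $A_i$ and not in
$K$.
Each vertex of $X_i$ has load $(r-1)+1=r$, and the other inner vertices
keep the loads which they have in their teeth.

(iii) By Lemma \ref{tooth} (iii), for each of the three teeth the cycle
has an edge between a marker of that tooth and $R$.
These three edges are distinct.
The number of edges of a cycle leaving a set of vertices is even, and
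every edge leaving the set of inner vertices ends in $R$.
Hence the cycle has a fourth such edge.
\end{proof}

The next lemma shows that four edges suffice.
It is not needed to prove that our graphs are non-Hamiltonian, but it is
needed for Theorem \ref{strong} (ii).

\begin{lem}\label{paths}
Let $u_1,u_2,u_3,u_4$ be distinct vertices of $R$.
There is a comb on $(R,w)$ which has two disjoint paths, one from $u_1$
to $u_2$ and one from $u_3$ to $u_4$, whose internal vertices together
are exactly the inner vertices of the comb.
\end{lem}

\begin{proof}
By symmetry, we may assume that $w\notin\{u_1,u_2,u_3\}$.
Since $|B_1|\ge2$, we can choose the partition so that $u_1\in B_2$,
$u_2\in B_3$, $u_3\in B_1$ and $u_4\in B_1\cup\{w\}$.
Then $u_i\in A_i$ for $i\in\{1,2,3\}$, and we take $u_i$ as the entry of
the $i$th tooth.
Lemma \ref{tooth} (iv) gives three disjoint paths covering the inner
vertices, the $i$th of which runs from $u_i$ to a vertex $v_i\in X_i$.
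Adding the edges $v_1v_2$ and $v_3u_4$ of $J$ gives the two paths.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
In $\ZZ_r\times\ZZ_r$, consider the \textit{rows}, \textit{columns} and
\textit{diagonals}
\begin{gather*}
R_i=\{(i,j):j\in\ZZ_r\},\qquad C_j=\{(i,j):i\in\ZZ_r\},\\
D_h=\{(i,j):i+j=h\}.
\end{gather*}
Let $F$ be the graph on $\ZZ_r\times\ZZ_r$ in which two vertices are
adjacent if they lie in a common row, column or diagonal.
We obtain a graph $H$ from $F$ as follows.
\begin{enumerate}[{\upshape (a)}]
\item For each $i\in\ZZ_r$, add a comb on $(R_i,(i,0))$ whose inner
vertices are new.
\item Place $r-4$ markers on each row.
\item Place one marker on each diagonal, and one marker on each column
other than $C_0$.
\end{enumerate}
The partitions and labelings used in the combs are arbitrary for now.
Let $G$ be obtained from $H$ by placing two markers on $C_0$.
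Then $G$ is connected.
Steps (b) and (c) add
\begin{equation}\label{markers}
r(r-4)+r+(r-1)=r^2-2r-1
\end{equation}
markers, so the order of $G$ is
$$r^2+r(10k+6)+(r^2-2r-1)+2=12k^2+18k+7.$$

\begin{Claim}\label{localconn}
The skeleton of $G$ is locally $k$-connected.
Hence so is every graph obtained from $G$ by deleting a set of markers,
including $G$ and $H$.
\end{Claim}

\begin{proof}
By Lemmas \ref{glue} and \ref{comb} (i), it suffices to show that $F$ is
locally $k$-connected.
Translations are automorphisms of $F$, so we consider only the vertex
$(0,0)$.
Its neighborhood is the disjoint union of the three cliques
$$\{(0,j):j\ne0\},\qquad\{(j,0):j\ne0\},\qquad\{(j,-j):j\ne0\}.$$
For each $j\ne0$, the vertices $(0,j)$ and $(j,0)$ lie in $D_j$, and the
vertices $(j,0)$ and $(j,-j)$ lie in $R_j$.
This gives $k$ disjoint paths, each of which meets all three cliques.
After deleting fewer than $k$ vertices, one of these paths is intact, and
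so the remaining graph is connected.
\end{proof}

\begin{Claim}\label{loads}
The edges of $H$, except those with both ends in $C_0$, are covered by a
family of cliques with load at most $r-2$ on $C_0$ and at most $r$
elsewhere.
Consequently, $G$ is $K_{1,k+2}$-free.
\end{Claim}

\begin{proof}
Take the cliques given by Lemma \ref{comb} (ii) for all combs, and the
cliques $N[t]$ for the markers $t$ in (b) and (c).
Since $r-4\ge1$, the edges within each row are covered, and hence all
required edges are covered.
A vertex $(i,j)$ with $j\ne0$ receives load $2$ from its comb, $r-4$ from
its row, $1$ from its diagonal and $1$ from its column, which is $r$ in
total.
A vertex $(i,0)$ has load $1+(r-4)+1=r-2$.
All other loads are at most $r$.

Adding $N[t]$ for the two markers $t$ on $C_0$, we obtain a family which
covers all edges of $G$ and has load at most $r$ everywhere.
Now apply Lemma \ref{cover}.
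\end{proof}

\begin{Claim}\label{two}
Let $G'$ be a graph containing $H$ as an induced subgraph, such that
every edge leaving $V(H)$ has an end in $C_0$.
Then a cycle of $G'$ containing all markers of $H$ has at most two edges
leaving $V(H)$.
\end{Claim}

\begin{proof}
Since $F$ has $r^2$ vertices, the cycle has at most $2r^2$ edges leaving
$V(F)$.
By (\ref{markers}), exactly $2(r^2-2r-1)$ of them end at the markers in
(b) and (c).
By Lemma \ref{comb} (iii), at least $4r$ of them end at inner vertices of
combs.
Hence at most
$$2r^2-2(r^2-2r-1)-4r=2$$
of them end outside $H$.
\end{proof}

By Claims \ref{localconn} and \ref{loads}, we have $G\in\mathcal{G}_k$.
A cycle containing the two markers on $C_0$ has four edges leaving
$V(H)$.
Therefore, by Claim \ref{two},
\begin{equation}\label{nocycle}
\text{no cycle of $G$ contains all markers of $G$.}
\end{equation}
In particular, $G$ is not Hamiltonian.
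\end{proof}

\section{Proof of Theorem \ref{strong}}

We keep the notation of Section \ref{proofmain}.
For (i), we iterate $G$ along a tree, as is usual in the study of
shortness exponents \cite{GW}.
We also use the theorem of Bondy and Locke \cite{BL} that a
$3$-connected graph with a path of length $l$ has a cycle of length at
least $2l/5$.

\begin{proof}[Proof of Theorem \ref{strong} {\upshape (i)}]
Let $M$ be the number of markers of $G$.
For $d\ge1$, let $\mathcal{T}_d$ be the rooted tree of height $d$ in
which every vertex of depth less than $d$ has degree $M$.
Take a copy $G_v$ of $G$ for each vertex $v$ of $\mathcal{T}_d$, and
assign distinct markers of $G_v$ to the edges at $v$.
For each edge $uv$ of $\mathcal{T}_d$, delete the two markers assigned to
it, and add all edges between their neighborhoods $L\subseteq V(G_u)$ and
$L'\subseteq V(G_v)$.
Call the resulting connected graph $G^{(d)}$.
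We continue to write $G_v$ for what remains of each copy.

The set $L\cup L'$ is a clique of order $2r$ which meets each of $G_u$
and $G_v$ in an $r$-clique.
By Claim \ref{localconn} and repeated use of Lemma \ref{glue} along the
tree, $G^{(d)}$ is locally $k$-connected.
The family covering $G$ in the proof of Claim \ref{loads} contains $N[t]$
for every marker $t$, and no other member contains $t$.
For each edge of $\mathcal{T}_d$, replace the cliques of the two deleted
markers by $L\cup L'$.
This gives a family covering $G^{(d)}$ without increasing any load.
Hence $G^{(d)}\in\mathcal{G}_k$ by Lemma \ref{cover}.

Let $C$ be a cycle of $G^{(d)}$.
The vertices $v$ for which $C$ meets $G_v$ induce a subtree $\mathcal{S}$
of $\mathcal{T}_d$.

\begin{Claim}\label{subtree}
Every vertex of $\mathcal{S}$ has degree at most $M-1$ in $\mathcal{S}$.
\end{Claim}

\begin{proof}
Suppose that $v$ has degree $M$ in $\mathcal{S}$.
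The graph $G^{(d)}-V(G_v)$ has one component $U_t$ for each marker $t$ of
$G$, and the neighbors of $U_t$ in $G_v$ form the clique $N_G(t)$.
The cycle $C$ meets every $U_t$.
Each maximal subpath of $C$ in $U_t$ is preceded and followed by two
distinct vertices of $N_G(t)$.
For each $t$, replace one of these subpaths by the vertex $t$, and bypass
each of the others by an edge of the clique $N_G(t)$.
We obtain a cycle of $G$ containing all markers, which contradicts
(\ref{nocycle}).
\end{proof}

Root $\mathcal{S}$ at its vertex of smallest depth.
Then $\mathcal{S}$ has height at most $d$, and Claim \ref{subtree} gives
$$|V(\mathcal{S})|\le1+(M-1)\sum_{i=0}^{d-1}(M-2)^i=O\big((M-2)^d\big).$$
On the other hand, the order $n$ of $G^{(d)}$ is at least $(M-1)^d$.
Since the order of $G$ depends only on $k$, the cycle $C$ has
$O(n^{\beta})$ vertices, where
$$\beta=\frac{\log(M-2)}{\log(M-1)}<1.$$
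The graph $G^{(d)}$ is $3$-connected, so the theorem of Bondy and Locke
gives the same bound for paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong} {\upshape (ii)}]
We first show that a cycle can pass once through $H$ and collect all its
vertices.

\begin{Claim}\label{hampath}
The combs in {\upshape (a)} can be chosen so that $H$ has a Hamiltonian
path with both ends in $C_0$.
\end{Claim}

\begin{proof}
Form a bipartite graph on two copies of $\ZZ_r$ by joining $i$ to $j$ if
$2i+j\notin\{-2,-1,0,1\}$.
Each $i$ has exactly four non-neighbors.
So does each $j$: if $r$ is odd, then each of four consecutive residues
equals $2i$ for one value of $i$; if $r$ is even, then exactly two of
them are even, and each of these equals $2i$ for two values of $i$.
This bipartite graph is therefore $(r-4)$-regular, and it has a perfect
matching.
Thus there is a permutation $g$ of $\ZZ_r$ such that
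\begin{equation}\label{perm}
2i+g(i)\notin\{-2,-1,0,1\}\quad\text{for all } i\in\ZZ_r.
\end{equation}
In the row $R_i$, let
$$c_i=(i,g(i-1)),\quad c_i'=(i,g(i)),\quad
d_i=(i,1-2i),\quad d_i'=(i,-2i).$$
These four vertices are distinct, since $g$ is a permutation and
(\ref{perm}) holds for $i$ and $i-1$.
The edge $c_i'c_{i+1}$ lies in the column $C_{g(i)}$, and the edge
$d_i'd_{i+1}$ lies in the diagonal $D_{-i}$.

For $i\ne0$, partition the clique $R_i$ into a path from $c_i$ to $c_i'$
and a path from $d_i$ to $d_i'$.
Partition $R_0$ into a path from $c_0$ to $d_0'$ and a path from $d_0$ to
$c_0'$.
Together with all edges $c_i'c_{i+1}$ and $d_i'd_{i+1}$, these paths form
a Hamiltonian cycle of $F$.
It has one edge in each column, one edge in each diagonal, and $r-2$
edges in each row.

In each row, select one edge from each of the two paths.
Choose the comb on this row by Lemma \ref{paths}, and replace the two
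selected edges by two paths covering its inner vertices.
Insert the $r-4$ markers of the row into its other $r-4$ edges.
Finally, insert each marker in (c) into the edge lying in its column or
diagonal.
We obtain a Hamiltonian cycle of $H$ which has an edge in $C_0$, and we
delete this edge.
\end{proof}

Fix the combs as in Claim \ref{hampath}.
With this choice, the graph $G$ of Theorem \ref{main} has a cycle which
misses only one marker.

The problem in (ii) belongs to NP.
By a theorem of Garey, Johnson and Tarjan \cite{GJT}, deciding
Hamiltonicity of connected cubic graphs is NP-complete.
Given such a graph, replace each vertex by a triangle, with one of the
three incident edges at each corner, and call the result $\Gamma$.
Then $\Gamma$ is Hamiltonian if and only if the given graph is.
The new triangles and the original edges form a family $\mathcal{Q}$ of
cliques covering $\Gamma$, for which every vertex has load $2$.

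Take a copy $H^v$ of $H$ for each $v\in V(\Gamma)$, and let $C_0^v$ be
its column $C_0$.
For each edge $uv$ of $\Gamma$, add all edges between $C_0^u$ and
$C_0^v$.
The resulting graph $\Gamma^*$ is connected, and it can be constructed in
polynomial time.

In the subgraph induced by $\bigcup_v C_0^v$, the neighborhood of a
vertex $x\in C_0^v$ has more than $k$ vertices, and each of the $k$
vertices of $C_0^v\sm\{x\}$ is adjacent to all the others.
Hence this subgraph is locally $k$-connected.
By Claim \ref{localconn} and Lemma \ref{glue}, so is $\Gamma^*$.
The families given by Claim \ref{loads} for the copies $H^v$, together
with the cliques $\bigcup_{v\in Q}C_0^v$ for $Q\in\mathcal{Q}$, cover all
edges of $\Gamma^*$ with load at most $r$.
Therefore $\Gamma^*\in\mathcal{G}_k$ by Lemma \ref{cover}.

If $\Gamma$ has a Hamiltonian cycle, then replacing each vertex $v$ by
the path of Claim \ref{hampath} in $H^v$ gives a Hamiltonian cycle of
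$\Gamma^*$.
Conversely, by Claim \ref{two}, a Hamiltonian cycle of $\Gamma^*$ has
exactly two edges leaving each $H^v$.
Contracting each $H^v$ to a vertex turns it into a Hamiltonian cycle of
$\Gamma$.
\end{proof}

\end{document}
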